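\documentclass[11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}
\usepackage{cite}
\usepackage[hidelinks]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\bT}{\mathbb{T}}
\newcommand{\bD}{\mathbb{D}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\kH}{\mathcal{H}}
\newcommand{\kL}{\mathcal{L}}
\newcommand{\sfT}{\mathsf{T}}
\newcommand{\mn}{\mathrm{n}}
\newcommand{\mt}{\mathrm{t}}
\newcommand{\rd}{\mathrm{d}}
\newcommand{\rC}{\mathrm{C}}
\newcommand{\p}{\partial}
\newcommand{\e}{\varepsilon}
\newcommand{\ov}{\overline}
\newcommand{\wh}{\widehat}
\DeclareMathOperator{\re}{Re}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[The Hele-Shaw problem via the Lax--Milgram lemma]
{The capillarity-driven Hele-Shaw problem via the Lax--Milgram lemma}
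\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Matioc and Walker that the planar
Hele-Shaw flow with surface tension is locally well-posed and smoothing for
star-shaped initial curves of class $H^{\bar r}$, $\bar r\in(3/2,2)$.
The equation is posed in $H^{-1/2}$, where the Dirichlet-to-Neumann operator is
defined by the Dirichlet integral alone, and parabolicity follows from the
Lax--Milgram lemma. The proof uses no singular integrals, localization, or
paradifferential calculus, and it shows that the solutions are real-analytic.
We also deduce the exponential stability of the circle from the ordinary
principle of linearized stability.
\end{abstract}

\subjclass[2020]{35B35; 35K59; 35R37; 76D27}
\keywords{Hele-Shaw problem; Surface tension; Dirichlet-to-Neumann operator;
Subcritical spaces; Stability}

\maketitle

\section{Introduction and main results}\label{S:1}

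A drop of viscous fluid between two close parallel plates fills a bounded
domain $\Omega(t)\subset\R^2$ with boundary $\Gamma(t)$. By Darcy's law its
velocity is $-\nabla u$, where the pressure $u$ is harmonic. Surface tension
prescribes the pressure on $\Gamma(t)$, and the boundary is carried by the
fluid. With all physical constants equal to $1$, this gives the Hele-Shaw
problem
\begin{equation}\label{PB}
\left.
\begin{aligned}
\Delta u(t)&=0&&\text{in $\Omega(t)$,}\\
u(t)&=\kappa_{\Gamma(t)}&&\text{on $\Gamma(t)$,}\\
V(t)&=-\p_{\mn_{\Gamma(t)}}u(t)&&\text{on $\Gamma(t)$}
\end{aligned}
\right\}\quad t>0,\qquad \Omega(0)=\Omega_0.
\end{equation}
Here $\mn_\Gamma$ is the outer unit normal, $V$ the normal velocity, and
$\kappa_\Gamma$ the curvature, which is $1$ for the unit circle.

Early existence results for \eqref{PB} include \cite{DR84,Ch93,CP93}. Escher
and Simonett \cite{ES97} treated it as a quasilinear parabolic equation for
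initial boundaries of class $\rC^{2+\alpha}$. For interfaces that are graphs,
Nguyen \cite{Ng20} reached all subcritical Sobolev spaces by paralinearizing
the Dirichlet-to-Neumann operator, and Chen, Hu, and Nguyen \cite{CHN26}
reached a logarithmically subcritical class by Schauder-type estimates.

For star-shaped drops, Matioc and Walker \cite{MW25} proved well-posedness in
$H^{\bar r}$ with $\bar r$ arbitrarily close to the critical exponent $3/2$.
They write the pressure as a double layer potential, invert the boundary
operator by Rellich identities, and prove parabolicity by localizing a family
of multilinear singular integrals. Amann's theory of quasilinear equations
\cite{Am93} then yields the solution. To prove that circles are stable they
establish a generalized principle of linearized stability, a subject they
pursue further in \cite{MW26}. The purpose of this paper is to reprove both
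main theorems of \cite{MW25} by elementary Hilbert space arguments and the
abstract theory that was already available.

\subsection*{Main results}
Let $\bT:=\R/2\pi\Z$ and $\mn(\tau):=(\cos\tau,\sin\tau)$, and set
\[
\cV_s:=\{\rho\in H^s(\bT)\,:\,\rho>0\},\qquad s>3/2.
\]
For $\rho\in\cV_s$, the map $\Xi_\rho:=\rho\,\mn$ parametrizes a $\rC^1$-curve
$\Gamma_\rho$ that bounds a star-shaped domain $\Omega_\rho$. We call $\rho$ a
solution to \eqref{PB} with initial value $\rho_0$ if $\rho(0)=\rho_0$ and the
domains $\Omega(t)=\Omega_{\rho(t)}$ satisfy \eqref{PB} with some pressure $u$.

\begin{thm}\label{MT1}
Let $3/2<r<\bar r<2$. For each $\rho_0\in\cV_{\bar r}$, problem \eqref{PB} has
a unique maximal classical solution $\rho=\rho(\cdot;\rho_0)$, defined on an
interval $[0,T^+)$ with $T^+=T^+(\rho_0)\in(0,\infty]$, such that
\begin{subequations}\label{class}
\begin{gather}
\rho\in\rC([0,T^+),\cV_{\bar r})\cap\rC((0,T^+),H^{r+1}(\bT))
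 \cap\rC^1((0,T^+),H^{r-2}(\bT)),\label{class1}\\
\rho\in\rC^\eta([0,T^+),H^r(\bT))\quad
 \text{for some $\eta\in(0,(\bar r-r)/3]$,}\label{class2}\\
\rho(t)\in H^{r+2}(\bT),\quad
u(t)\in\rC^2(\Omega_{\rho(t)})\cap\rC^1(\ov{\Omega_{\rho(t)}})
 \quad\text{for $0<t<T^+$.}\label{class3}
\end{gather}
\end{subequations}
The map $[(t,\rho_0)\mapsto\rho(t;\rho_0)]$ is a semiflow on $\cV_{\bar r}$ and
is real-analytic on the open set
$\{(t,\rho_0):\rho_0\in\cV_{\bar r},\ 0<t<T^+(\rho_0)\}$. Moreover,
$[(t,\tau)\mapsto\rho(t)(\tau)]$ is real-analytic on $(0,T^+)\times\R$.
\end{thm}

This is \cite[Theorem 1.1]{MW25}, with real-analyticity in place of smoothness.
The second result is the stability theorem of that paper.

\begin{thm}\label{MT2}
Let $\bar r\in(3/2,2)$ and $\xi\in(0,6)$. There are $\e>0$ and $M\geq1$ with
the following property. If $\rho_0\in\cV_{\bar r}$ satisfies
$\|\rho_0-1\|_{H^{\bar r}}<\e$ and
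\begin{equation}\label{constr}
|\Omega_{\rho_0}|=\pi,\qquad\int_{\Omega_{\rho_0}}z\,\rd z=0,
\end{equation}
then $T^+(\rho_0)=\infty$ and
\begin{equation}\label{decay}
\|\rho(t;\rho_0)-1\|_{H^{\bar r}}\leq Me^{-\xi t}\|\rho_0-1\|_{H^{\bar r}},
\qquad t\geq0.
\end{equation}
\end{thm}

The main simplification comes from the choice of spaces. In \cite{MW25} the
evolution operator acts from $H^{r+1}$ to $H^{r-2}$, which calls for elliptic
estimates beyond the energy space in a rough domain. We keep the coefficients
in $H^r$, but let the operator act from $H^{5/2}$ to $H^{-1/2}$. The phase
space $H^{\bar r}$ still lies between these two. The curvature now belongs to
$H^{1/2}$, so the variational solution of the Dirichlet problem suffices.
Parabolicity follows from the positivity of the Dirichlet integral, by testing
the resolvent equation with a smooth symmetric approximation of the curvature
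operator. All higher regularity is recovered afterwards from rotation
invariance. For Theorem~\ref{MT2} we add to the equation a term that vanishes
under the constraints \eqref{constr} and removes the kernel of the
linearization.

\begin{rem}
Several ideas used here come from earlier work. The quasilinear formulation by
means of the Dirichlet-to-Neumann operator follows \cite{ES97}; see also
\cite{Ng20} and, for star-shaped domains without surface tension, \cite{Li26}.
The variational definition of this operator is classical \cite{Mc00}. Testing
with the curvature is suggested by the gradient flow structure of \eqref{PB}
\cite{Al96,Ot98}. The closest precedent we know for Proposition~\ref{P:gen} is
the work of G\"unther and Prokert \cite{GP06}, who prove semiboundedness of a
third-order Hele-Shaw operator, for smoother boundaries, with respect to an
adapted inner product. The smoothing argument is the parameter trick of
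\cite{An90,ES96}, which is also used in \cite{MW25}. The term added in
Section~\ref{S:5} is an analogue of Baumgarte's stabilization of constraints
\cite{Ba72}.
\end{rem}

\subsection*{Outline}
Section~\ref{S:2} fixes the notation. In Section~\ref{S:3} we write \eqref{PB}
as a quasilinear equation for $\rho$. Theorems~\ref{MT1} and~\ref{MT2} are
proved in Sections~\ref{S:4} and~\ref{S:5}. Apart from textbook facts, we use
only the two general theorems stated in Appendix~\ref{S:A}: Amann's theorem, on
which \cite{MW25} also rests, and the ordinary principle of linearized
stability. No result of \cite{MW25} is used.

\section{Notation and conventions}\label{S:2}

Throughout, $3/2<r<\bar r<2$. We write $H^s:=H^s(\bT)$, with norm
\[
\|h\|_s^2:=2\pi\sum_{k\in\Z}(1+k^2)^s|\wh h_k|^2,
\]
and $\langle\cdot,\cdot\rangle$ for the sesquilinear pairing of $H^{-s}$ and
$H^s$ that extends the $L_2$ inner product. The unknown $\rho$ is real, and
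linear operators are complexified when needed. A prime denotes $\p_\tau$, and
$\sfT_yh:=h(\cdot+y)$. H\"older continuity on $[0,T)$ means H\"older continuity
on each compact subinterval.

Since $r-1\in(1/2,1)$, the space $H^{r-1}$ is a Banach algebra that embeds in
$\rC(\bT)$. Multiplication by $g\in H^{r-1}$ is therefore bounded on $L_2$ and
on $H^{r-1}$. Interpolation and duality give
\begin{equation}\label{mult}
\|gh\|_{s}\leq C\|g\|_{r-1}\|h\|_{s},\qquad s=\pm1/2.
\end{equation}
If $g\in H^{r-1}$ is positive and $\gamma\in\R$, then $g^\gamma\in H^{r-1}$, as
the difference quotient description of the norm shows. By the binomial series,
$g^\gamma$ depends real-analytically on $g$.

Set $\mt:=\mn'$ and $\omega_\rho:=|\Xi_\rho'|=(\rho^2+\rho'^2)^{1/2}$. The outer
unit normal of $\Gamma_\rho$ at $\Xi_\rho$ is
$(\rho\,\mn-\rho'\mt)/\omega_\rho$. The normal velocity and the curvature are
\begin{equation}\label{geom}
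V\circ\Xi_\rho=\frac{\rho\,\p_t\rho}{\omega_\rho},\qquad
\kappa(\rho):=\kappa_{\Gamma_\rho}\circ\Xi_\rho
=\frac{\rho^2+2\rho'^2-\rho\rho''}{\omega_\rho^3}.
\end{equation}

For densely embedded Banach spaces $E_1\hookrightarrow E_0$, let
$\kH(E_1,E_0)\subset\kL(E_1,E_0)$ be the set of generators of strongly
continuous analytic semigroups on $E_0$ with domain $E_1$. By
\cite[Theorem~I.1.2.2]{Am95}, an operator $A\in\kL(E_1,E_0)$ belongs to this
set if there are $\lambda_0,C>0$ such that, whenever $\re\lambda\geq\lambda_0$,
the operator $\lambda-A$ is bijective and
\begin{equation}\label{res}
|\lambda|\,\|h\|_{E_0}+\|h\|_{E_1}\leq C\|(\lambda-A)h\|_{E_0},\qquad h\in E_1.
\end{equation}

\section{An equivalent formulation of \texorpdfstring{\eqref{PB}}{(1.1)}
using the Dirichlet integral}\label{S:3}

\subsection*{The Dirichlet-to-Neumann operator}
Let $\rho\in\cV_r$, and let $\bD$ be the unit disc with polar coordinates
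$(R,\tau)$. The map $\Theta_\rho:R\,\mn(\tau)\mapsto R\,\Xi_\rho(\tau)$ is
bi-Lipschitz from $\bD$ onto $\Omega_\rho$, with Jacobian $\rho^2$. If
$U=u\circ\Theta_\rho$ and $p:=\rho'/\rho$, the chain rule gives
\[
\rho\,(\nabla u)\circ\Theta_\rho=U_R\,\mn+(R^{-1}U_\tau-pU_R)\,\mt.
\]
Hence, with $W=w\circ\Theta_\rho$, the Dirichlet integral
$\int_{\Omega_\rho}\nabla u\cdot\nabla\ov w\,\rd z$ equals
\[
D_\rho(U,W):=\int_{\bD}\Big(U_R\ov{W_R}
+(R^{-1}U_\tau-pU_R)\ov{(R^{-1}W_\tau-pW_R)}\Big)\,R\,\rd R\,\rd\tau.
\]
This is a bounded Hermitian form on $H^1(\bD)$. It is a quadratic polynomial in
$p\in L_\infty(\bT)$, and
\begin{equation}\label{ell}
D_\rho(U,U)\geq c_\rho\|\nabla U\|_{L_2(\bD)}^2,\qquad
c_\rho:=(1+\|p\|_{L_\infty})^{-2}.
\end{equation}

Let $\cE\in\kL(H^{1/2},H^1(\bD))$ be the harmonic extension,
$\cE\varphi=\sum_k\wh\varphi_kR^{|k|}e^{ik\tau}$. Define
$P_\rho\in\kL(H^1(\bD),H^{-1}(\bD))$ by
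$P_\rho U:=D_\rho(U,\cdot)|_{H^1_0(\bD)}$. By \eqref{ell}, Poincar\'e's
inequality, and the Lax--Milgram lemma, its restriction $P_\rho^0$ to
$H_0^1(\bD)$ is an isomorphism. Therefore
\begin{equation}\label{ext}
\cE_\rho\varphi:=\cE\varphi-(P^0_\rho)^{-1}P_\rho\cE\varphi
\end{equation}
is the unique $U\in H^1(\bD)$ that has trace $\varphi$ and satisfies
$D_\rho(U,W)=0$ for all $W\in H^1_0(\bD)$. We define
$G(\rho)\in\kL(H^{1/2},H^{-1/2})$ by
\begin{equation}\label{DN}
\langle G(\rho)\varphi,\psi\rangle:=D_\rho(\cE_\rho\varphi,\cE\psi)
=D_\rho(\cE_\rho\varphi,\cE_\rho\psi),\qquad\varphi,\psi\in H^{1/2}.
\end{equation}
In particular $G(\rho)1=0$, the operator $G(1)$ is the Fourier multiplier with
symbol $|k|$, and rotating $\bD$ shows that
$G(\sfT_y\rho)\sfT_y=\sfT_yG(\rho)$.

\begin{prop}\label{P:DN}
\leavevmode
\begin{itemize}
\item[(i)] The map $G:\cV_r\to\kL(H^{1/2},H^{-1/2})$ is real-analytic.
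\item[(ii)] The form \eqref{DN} is Hermitian and nonnegative, and
\[
\langle G(\rho)\varphi,\varphi\rangle\geq
c_\rho\big(\|\varphi\|_{1/2}^2-\|\varphi\|_0^2\big),\qquad\varphi\in H^{1/2}.
\]
\item[(iii)] If $u\in\rC^2(\Omega_\rho)\cap\rC^1(\ov{\Omega_\rho})$ is
harmonic, then
$G(\rho)[u\circ\Xi_\rho]=\omega_\rho\,(\p_{\mn_{\Gamma_\rho}}u)\circ\Xi_\rho$.
\end{itemize}
\end{prop}

\begin{proof}
The function $p\in L_\infty(\bT)$ depends analytically on $\rho$, and so do
$D_\rho$ and $P_\rho$. Since inversion of operators is analytic, (i) follows
from \eqref{ext} and \eqref{DN}.

The first assertion of (ii) is clear from \eqref{DN}. By \eqref{ell} and
Dirichlet's principle in $\bD$,
\[
\langle G(\rho)\varphi,\varphi\rangle
\geq c_\rho\|\nabla\cE_\rho\varphi\|_{L_2(\bD)}^2
\geq c_\rho\|\nabla\cE\varphi\|_{L_2(\bD)}^2
=2\pi c_\rho\sum_{k\in\Z}|k|\,|\wh\varphi_k|^2,
\]
and it remains to note that $|k|\geq(1+k^2)^{1/2}-1$.

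For (iii), apply Green's formula in $\theta\Omega_\rho$ and let
$\theta\uparrow1$. This gives
\[
D_\rho(u\circ\Theta_\rho,w\circ\Theta_\rho)
=\big\langle\omega_\rho(\p_{\mn_{\Gamma_\rho}}u)\circ\Xi_\rho,
w\circ\Xi_\rho\big\rangle
\]
for $w\in\rC^\infty(\R^2)$, hence by density for $w\in H^1(\Omega_\rho)$.
Taking $w$ with zero trace shows that
$u\circ\Theta_\rho=\cE_\rho[u\circ\Xi_\rho]$. Taking
$w\circ\Theta_\rho=\cE\psi$ then gives the claim.
\end{proof}

\subsection*{The evolution equation}
For $\rho\in\cV_r$ and $h\in H^{5/2}$ we set
\[
K(\rho)h:=-a_\rho h''+b_\rho h,\qquad
a_\rho:=\frac{\rho}{\omega_\rho^3},\qquad
b_\rho:=\frac{\rho^2+2\rho'^2}{\rho\,\omega_\rho^3},
\]
so that $K(\rho)\rho=\kappa(\rho)$ for $\rho\in\cV_{5/2}$, and
\[
\Phi(\rho):=-\rho^{-1}G(\rho)K(\rho).
\]
The functions $\rho^{-1},a_\rho,b_\rho\in H^{r-1}$ depend analytically on
$\rho\in\cV_r$. Thus \eqref{mult} and Proposition~\ref{P:DN}\,(i) show that
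\begin{equation}\label{Phi}
\Phi:\cV_r\to\kL(H^{5/2},H^{-1/2})\quad\text{is real-analytic.}
\end{equation}
Moreover, $\Phi(\sfT_y\rho)\sfT_y=\sfT_y\Phi(\rho)$ for $y\in\R$.

Suppose that $\rho$ and $u$ have the regularity \eqref{class} and satisfy the
first two equations of \eqref{PB}. By \eqref{geom} and
Proposition~\ref{P:DN}\,(iii), the third equation reads
$\rho\,\p_t\rho=-G(\rho)\kappa(\rho)$. Together with the initial condition, it
is therefore equivalent to
\begin{equation}\label{QPP}
\frac{\rd\rho}{\rd t}=\Phi(\rho)\rho,\quad t>0,\qquad\rho(0)=\rho_0.
\end{equation}

\section{Proof of Theorem~\ref{MT1}}\label{S:4}

We first show that \eqref{QPP} is parabolic. The transport term in the next
statement will be needed for the smoothing property.

\begin{prop}\label{P:gen}
If $\rho\in\cV_r$ and $\mu\in\R$, then
$A:=\Phi(\rho)+\mu\p_\tau\in\kH(H^{5/2},H^{-1/2})$.
\end{prop}

\begin{proof}
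We drop $\rho$ from the notation $G(\rho)$, $K(\rho)$, $a_\rho$, $b_\rho$. Let
$\delta>0$, to be fixed below. Constants denoted by $C$ depend only on $r$,
$\rho$, and $\mu$, while $C_\delta$ may also depend on $\delta$. Approximating
the positive function $\rho a$ in $H^{r-1}$, we find a positive
$c\in\rC^\infty(\bT)$ with $\|c/\rho-a\|_{r-1}\leq\delta$. Set
\[
Lh:=h-(ch')'.
\]
Since $c$ is smooth and positive, $L:H^{5/2}\to H^{1/2}$ is an isomorphism, and
\begin{equation}\label{Lpos}
\langle h,Lh\rangle=\int_{\bT}\big(|h|^2+c|h'|^2\big)\,\rd\tau\geq\|h\|_0^2.
\end{equation}

Given $h\in H^{5/2}$, put $\varphi:=Kh$ and $\psi:=Lh/\rho$. Then
$-\langle\Phi(\rho)h,Lh\rangle=\langle G\varphi,\psi\rangle$. As $G$ is
Hermitian and $\langle G\psi,\psi\rangle\geq0$, we have
\begin{equation}\label{polar}
2\re\langle G\varphi,\psi\rangle\geq\langle G\varphi,\varphi\rangle
-\langle G(\varphi-\psi),\varphi-\psi\rangle.
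\end{equation}
From $h''=(bh-\varphi)/a$ and \eqref{mult} we get
$\|h\|_{5/2}\leq C(\|\varphi\|_{1/2}+\|h\|_{1/2})$. Since also
$\|\varphi\|_0\leq C\|h\|_2$, Proposition~\ref{P:DN}\,(ii) provides $\nu>0$,
independent of $\delta$, such that
\[
\langle G\varphi,\varphi\rangle\geq5\nu\|h\|_{5/2}^2-C\|h\|_2^2.
\]
On the other hand,
$\varphi-\psi=(c/\rho-a)h''+(c'/\rho)h'+(b-1/\rho)h$, so \eqref{mult} gives
\[
\langle G(\varphi-\psi),\varphi-\psi\rangle\leq C\|\varphi-\psi\|_{1/2}^2
\leq C\delta^2\|h\|_{5/2}^2+C_\delta\|h\|_{3/2}^2.
\]
We fix $\delta$ so that $C\delta^2\leq\nu$ in the last bound. Inserting both
estimates in \eqref{polar} and using
$|\langle\mu h',Lh\rangle|\leq C_\delta\|h\|_2^2$, we obtain
\begin{equation}\label{gard}
-\re\langle Ah,Lh\rangle\geq2\nu\|h\|_{5/2}^2-C_\delta\|h\|_2^2
\geq\nu\|h\|_{5/2}^2-\lambda_0\|h\|_0^2
\end{equation}
for some $\lambda_0>0$. The last step is the interpolation inequality
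$\|h\|_2\leq\|h\|_{5/2}^{4/5}\|h\|_0^{1/5}$ followed by Young's inequality.

Let $\re\lambda\geq\lambda_0$. By \eqref{Lpos} and \eqref{gard}, the bounded
form $(h,w)\mapsto\langle(\lambda-A)h,Lw\rangle$ on $H^{5/2}$ is coercive with
constant $\nu$. For each $g\in H^{-1/2}$, the Lax--Milgram lemma gives a unique
$h\in H^{5/2}$ such that
\[
\langle(\lambda-A)h,Lw\rangle=\langle g,Lw\rangle\qquad
\text{for all $w\in H^{5/2}$,}
\]
and $\nu\|h\|_{5/2}\leq\|L\|_{\kL(H^{5/2},H^{1/2})}\|g\|_{-1/2}$. Since $L$ maps
onto $H^{1/2}$, the displayed identity says that $(\lambda-A)h=g$. Finally,
\[
|\lambda|\,\|h\|_{-1/2}\leq\|g\|_{-1/2}+\|Ah\|_{-1/2}\leq C_\delta\|g\|_{-1/2}.
\]
Thus $\lambda-A$ is bijective and \eqref{res} holds.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{MT1}]
\emph{Step 1: solution of \eqref{QPP}.} We choose
\begin{equation}\label{spaces}
E_0:=H^{-1/2},\quad E_1:=H^{5/2},\quad\beta:=\frac{2r+1}{6},\quad
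\alpha:=\frac{2\bar r+1}{6},\quad O_\beta:=\cV_r.
\end{equation}
Then $E_\beta=H^r$, $E_\alpha=H^{\bar r}$, and $\alpha-\beta=(\bar r-r)/3$. By
\eqref{Phi} and Proposition~\ref{P:gen}, Theorem~\ref{T:Am} applies to
\eqref{QPP}. For each $\rho_0\in\cV_{\bar r}$ it yields a maximal solution
\[
\rho\in\rC([0,T^+),\cV_{\bar r})\cap\rC((0,T^+),H^{5/2})
\cap\rC^1((0,T^+),H^{-1/2})
\]
that satisfies \eqref{class2} with $\eta=(\bar r-r)/3$. These solutions form a
semiflow on $\cV_{\bar r}$ that is real-analytic for $t>0$.

\smallskip
\emph{Step 2: smoothing.} Consider the system
\begin{equation}\label{par}
\frac{\rd\mu}{\rd t}=0,\qquad
\frac{\rd\sigma}{\rd t}=\Phi(\sigma)\sigma+\mu\sigma'
\end{equation}
in the spaces $\R\times E_\theta$. It is quasilinear, with operator
$\operatorname{diag}(0,\Phi(\sigma)+\mu\p_\tau)$. This operator depends
analytically on $(\mu,\sigma)\in\R\times\cV_r$ and is a generator by
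Proposition~\ref{P:gen}. Let $\sigma(\cdot;\mu,\rho_0)$ be the second component
of the maximal solution with initial value $(\mu,\rho_0)$. By
Theorem~\ref{T:Am}\,(iii), the map
$(t,\mu)\mapsto\sigma(t;\mu,\rho_0)\in H^{\bar r}$ is real-analytic where it is
defined and $t>0$.

For $\mu\in\R$ and $t\in[0,T^+)$ set $\rho_\mu(t):=\sfT_{\mu t}\rho(t)$. The
translations form a strongly continuous isometric group on each $H^s$, with
generator $\p_\tau$. Hence $\rho_\mu$ belongs to
$\rC((0,T^+),H^{5/2})\cap\rC^1((0,T^+),H^{-1/2})$, and
\[
\frac{\rd\rho_\mu}{\rd t}=\sfT_{\mu t}\big(\Phi(\rho)\rho+\mu\rho'\big)
=\Phi(\rho_\mu)\rho_\mu+\mu\rho_\mu'.
\]
Since $|e^{iy}-1|\leq2|y|^{\bar r-r}$ for $y\in\R$, we also have
\[
\|\rho_\mu(t)-\rho_\mu(s)\|_r\leq\|\rho(t)-\rho(s)\|_r
+2|\mu(t-s)|^{\bar r-r}\|\rho(s)\|_{\bar r},\qquad s,t\in[0,T^+),
\]
so $\rho_\mu\in\rC^\eta([0,T^+),\cV_r)$. Theorem~\ref{T:Am}\,(ii), applied to
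\eqref{par}, now shows that $\sigma(\cdot;\mu,\rho_0)$ exists on $[0,T^+)$ and
equals $\rho_\mu$ there. Choosing $\mu=\tau/t$, we find
\[
\rho(t)(\tau)=\sigma(t;\tau/t,\rho_0)(0),\qquad 0<t<T^+,\quad\tau\in\R.
\]
Evaluation at $0$ is a bounded linear functional on $H^{\bar r}$, so the
right-hand side is real-analytic in $(t,\tau)$.

\smallskip
\emph{Step 3: return to \eqref{PB}.} By Step~2 and periodicity,
$\rho\in\rC^\infty((0,T^+),H^s)$ for every $s$, which gives \eqref{class1}. For
$t>0$ the curve $\Gamma_{\rho(t)}$ and its curvature are smooth. The Dirichlet
problem in \eqref{PB} therefore has a unique solution
$u(t)\in\rC^\infty(\ov{\Omega_{\rho(t)}})$, see \cite[Theorem~8.14]{GT01}. Thus
\eqref{class3} holds, and $\rho$ solves \eqref{PB} by the last paragraph of
Section~\ref{S:3}.

Conversely, by the same paragraph, any solution to \eqref{PB} that has the
regularity \eqref{class} on some interval $[0,T)$ solves \eqref{QPP}. Since
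$H^{r+1}\hookrightarrow E_1$ and $H^{r-2}\hookrightarrow E_0$, it lies in the
class of Theorem~\ref{T:Am}\,(ii). Hence $T\leq T^+$, and this solution is a
restriction of $\rho$. This proves uniqueness and maximality.
\end{proof}

\section{Proof of Theorem~\ref{MT2}}\label{S:5}

We fix $r\in(3/2,\bar r)$ and keep the choices \eqref{spaces}. In polar
coordinates,
\[
|\Omega_\rho|=\frac12\int_{\bT}\rho^2\,\rd\tau,\qquad
\int_{\Omega_\rho}z\,\rd z=\frac13\int_{\bT}\rho^3\,\mn\,\rd\tau.
\]
Both quantities are conserved by the solutions of Theorem~\ref{MT1}. Indeed,
they are continuous on $[0,T^+)$. For $t>0$, by \eqref{geom} and Green's
formula, their time derivatives are
$-\int_\Gamma\p_{\mn_\Gamma}u\,\rd s=0$ and
\[
-\int_\Gamma z\,\p_{\mn_\Gamma}u\,\rd s=-\int_\Gamma u\,\mn_\Gamma\,\rd s
=-\int_\Gamma\kappa_\Gamma\mn_\Gamma\,\rd s=0,
\]
because $-\kappa_\Gamma\mn_\Gamma$ is the arclength derivative of the unit
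tangent.

Let $\Pi_0$ and $\Pi_1$ be the $L_2$-orthogonal projections onto the constants
and onto $\operatorname{span}\{\cos,\sin\}$. Define the polynomial map
\[
Q:\cV_r\to H^r,\qquad
Q(\rho):=\tfrac12\Pi_0[\rho^2-1]+\tfrac13\Pi_1[\rho^3].
\]
It satisfies $Q(1)=0$ and $\p Q(1)=\Pi_0+\Pi_1$. Condition \eqref{constr} is
equivalent to $Q(\rho_0)=0$, and it implies $Q(\rho(t))=0$ on $[0,T^+)$. In this
case $\rho$ also solves
\begin{equation}\label{mod}
\frac{\rd v}{\rd t}=\Phi(v)v-6Q(v),\quad t>0,\qquad v(0)=\rho_0.
\end{equation}

We linearize \eqref{mod} at $v=1$. Since $G(v)1=0$, we have
\[
\Phi(v)v=-v^{-1}G(v)[\kappa(v)-1],\qquad v\in\cV_{5/2},
\]
and \eqref{geom} gives $\kappa(1)=1$ and $\p\kappa(1)h=-h''-h$. So $v=1$ is an
equilibrium of \eqref{mod}, and the linearization there is
\[
h\mapsto G(1)[h''+h]-6(\Pi_0+\Pi_1)h.
\]
This is the Fourier multiplier whose symbol is $-6$ for $|k|\leq1$ and
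$|k|(1-k^2)$ for $|k|\geq2$. Its spectrum lies in $(-\infty,-6]$.

By Theorem~\ref{T:LS}, there are $\e>0$ and $M\geq1$ such that, for
$\|\rho_0-1\|_{\bar r}<\e$, the solution $v$ to \eqref{mod} is global and
satisfies the bound in \eqref{decay}. If \eqref{constr} holds as well, then
$\rho=v$ on $[0,T^+)$ by Theorem~\ref{T:Am}\,(ii). Were $T^+$ finite, the orbit
of $\rho$ would lie in the compact set $v([0,T^+])\subset\cV_{\bar r}$,
contrary to Theorem~\ref{T:Am}\,(i). Hence $T^+=\infty$ and \eqref{decay}
holds. \qed

\appendix
\section{Two known results on quasilinear parabolic problems}\label{S:A}

Let $E_1\hookrightarrow E_0$ be densely embedded Banach spaces, and let
$E_\theta:=[E_0,E_1]_\theta$ be the complex interpolation spaces. Let
$0<\beta<\alpha<1$, let $O_\beta\subset E_\beta$ be open, and set
$O_\alpha:=O_\beta\cap E_\alpha$. Assume that
\[
A:O_\beta\to\kH(E_1,E_0)\qquad\text{and}\qquad f:O_\beta\to E_\beta
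\]
are real-analytic, and consider
\begin{equation}\label{abs}
\frac{\rd v}{\rd t}=A(v)v+f(v),\quad t>0,\qquad v(0)=v_0\in O_\alpha.
\end{equation}
The first theorem is due to Amann \cite[Section~12]{Am93}, \cite{Am88}. The
form given here is taken from \cite[Theorem~1.1 and Remark~1.2]{MW20}; for
$f=0$ see also \cite[Theorem~1.5]{Ma19}. In these references $\kH$ denotes the
negative generators.

\begin{thm}\label{T:Am}
\leavevmode
\begin{itemize}
\item[(i)] Problem \eqref{abs} has a maximal solution $v=v(\cdot;v_0)$ in
\[
\rC([0,t^+),O_\alpha)\cap\rC((0,t^+),E_1)\cap\rC^1((0,t^+),E_0)
\cap\rC^{\alpha-\beta}([0,t^+),E_\beta),
\]
where $t^+=t^+(v_0)\in(0,\infty]$. If its orbit is relatively compact in
$O_\alpha$, then $t^+=\infty$.
\item[(ii)] If
$\tilde v\in\rC((0,T),E_1)\cap\rC^1((0,T),E_0)\cap\rC^\eta([0,T),O_\beta)$
solves \eqref{abs}, where $\eta\in(0,1)$, then $T\leq t^+$ and $\tilde v=v$ on
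$[0,T)$.
\item[(iii)] The map $[(t,v_0)\mapsto v(t;v_0)]$ is a semiflow on $O_\alpha$.
It is real-analytic from the open set
$\{(t,v_0):v_0\in O_\alpha,\ 0<t<t^+(v_0)\}\subset\R\times E_\alpha$ into
$E_\alpha$.
\end{itemize}
\end{thm}

The second theorem is the principle of linearized stability in the form
\cite[Theorem~1.3]{MW20}.

\begin{thm}\label{T:LS}
Let $v_*\in O_\beta\cap E_1$ be an equilibrium of \eqref{abs}, and let
$\mathbb A\in\kL(E_1,E_0)$ be the derivative of $v\mapsto A(v)v+f(v)$ at $v_*$.
Suppose that the spectrum of $\mathbb A$, as an operator in $E_0$, lies in
$\{\re\lambda\leq-\xi_0\}$ for some $\xi_0>0$. Then, for each $\xi\in(0,\xi_0)$,
there are $\e>0$ and $M\geq1$ such that $\|v_0-v_*\|_{E_\alpha}<\e$ implies
$t^+(v_0)=\infty$ and
\[
\|v(t;v_0)-v_*\|_{E_\alpha}\leq Me^{-\xi t}\|v_0-v_*\|_{E_\alpha},
\qquad t\geq0.
\]
\end{thm}

\end{document}
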